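\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\DT}{\overline{DT}}
\newcommand{\hilb}{\operatorname{Hilb}}
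\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Rank 2 invariants of local $\P^2$]{A direct computation of the rank 2 generalized Donaldson-Thomas invariants of local $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gholampour and Sheshmani expressed the generalized Donaldson-Thomas invariants of rank 2, degree 0 sheaves on local $\P^2$ in terms of two Euler characteristics and a sum over toric data. We give a short proof of their formula from the definition of the invariants, in which every semistable sheaf is counted with one of the weights $1$, $1/2$, $0$, $-1/4$. Neither wall-crossing nor the classification of equivariant sheaves is needed. The proof also evaluates the toric sum in closed form, and BPS integrality in these classes follows at once.
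\end{abstract}

\maketitle

\section{Introduction}

$S$-duality predicts that the Euler characteristics of instanton moduli spaces on a surface have generating series with modular properties \cite{VW}. On the total space of the canonical bundle of the surface the same series count D4-D2-D0 bound states, which are modeled by 2-dimensional sheaves. For a divisible charge some of these sheaves are strictly semistable, and one has to know how much each of them counts. This article concerns the first such case for the projective plane.

Throughout, $X$ is the total space of $\O_{\P^2}(-3)$ over $\CC$, and $L$ is the pullback of $\O(1)$ to $X$. We consider compactly supported sheaves on $X$ and Gieseker stability with respect to $L$. We fix an integer $b\le 0$ and use the following notation.
\begin{itemize}
\item $P(m)=m^2+3m+2+b$. On $\P^2$ this is the Hilbert polynomial of the sheaves with Chern character $(2,0,b)$.
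\item $\M(\P^2;P)$ is the moduli space of semistable sheaves on $\P^2$ with this polynomial, and $\M^s(\P^2;P)$ is its stable locus.
\item $e_n=\chi(\hilb^n(\P^2))$, so that $\sum_n e_nz^n=\prod_{j>0}(1-z^j)^{-3}$ by \cite{Got}.
\end{itemize}

In the absence of strictly semistable sheaves, the Donaldson-Thomas invariant $DT(X;P)\in\Z$ of \cite{Tho} is the Euler characteristic of the moduli space weighted by the Behrend function \cite{Beh}. Its generalization $\DT(X;P)\in \Q$, due to Joyce and Song \cite{JS}, is recalled in Definition \ref{def:DT}.

Gholampour and Sheshmani \cite{GS} found a formula for $\DT(X;P)$. They pass to stable pairs by wall-crossing, describe the torus-fixed pairs by sextuples of partitions and configurations of lines, and realize the fixed loci as GIT quotients. The indecomposable strictly semistable sheaves enter their answer through a sum $\cc^{ss}(b)$ over toric data (Definition \ref{def:toric}), which they tabulate for $b\ge -4$. We prove their theorem, together with a closed formula for this sum.

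\begin{theorem}\label{thm:main}
Let $P(m)=m^2+3m+2+b$ with $b\le 0$ an integer.
\begin{enumerate}
\item For odd $b$ we have $\DT(X;P)=DT(X;P)=-\chi(\M(\P^2;P))$.\footnote{The minus sign is missing from the statement of \cite[Theorem 1]{GS}. It is present in the derivation in Section 2 of that paper.}
\item For $b=-2n$ we have
$$\DT(X;P)=\frac14\chi(\hilb^{n}(\P^2))-\chi(\M^s(\P^2;P))-\frac12\cc^{ss}(b).$$
The integer $\cc^{ss}(b)$ is the Euler characteristic of the set of isomorphism classes of indecomposable strictly semistable sheaves, and
$$\cc^{ss}(b)=(2n-1)e_n^2+e_n.$$
\end{enumerate}
\end{theorem}

For even $b$, the BPS invariant of \cite[Section 6.2]{JS} is
$$\hat{DT}(X;P)=\DT(X;P)-\tfrac14DT(X;P/2).$$
Its integrality is reduced in \cite{GS} to the parity of $\cc^{ss}(b)$, which can now be read off.

\begin{corollary}\label{cor:BPS}
For $b=-2n$ we have
$$\hat{DT}(X;P)=-\chi(\M^s(\P^2;P))-ne_n^2+\binom{e_n}{2}\in\Z.$$
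\end{corollary}

The idea of the proof is to evaluate the definition of $\DT(X;P)$ at one sheaf at a time. The weight of a sheaf depends only on its automorphism group and on its destabilizing subsheaves, and in rank 2 there are four possibilities (Proposition \ref{prop:table}). Adding up the weights gives the formula. The torus appears only afterwards, to identify our count with the one in \cite{GS}.

Several ingredients have appeared before. That $\DT$ is the integral of a constructible function is part of the theory of \cite{JS}, and direct sums of rigid sheaves are treated in \cite[Section 6.1]{JS}. The reduction from $X$ to $\P^2$ is in \cite{GS}, and Toda \cite{Tod} uses the smoothness of the stack to remove the Behrend function, as we do. Sorting objects of length two into split and nonsplit extensions is a standard device; see \cite{TT,SM} for its use in related problems. Sheshmani \cite{She} evaluates a strictly semistable contribution to the Hall logarithm in a doubled class on the quintic. We claim no novelty for the individual weights. Our point is that they suffice to prove the theorem of \cite{GS} and to evaluate its last term.

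There are also two other approaches to these invariants, both valid in higher rank. Generating series are obtained from wall-crossing and blow-up formulas in \cite{Yos,Man,Tod}. The BPS invariants are identified with intersection cohomology in \cite{Mei,MM}, so the integrality in Corollary \ref{cor:BPS} is already known by that route. We use none of these results.

\section{Proof of Theorem \ref{thm:main}}

Let $\fM$ be the stack of semistable sheaves on $X$ with Hilbert polynomial $P$. We use the basic properties of semistability in \cite[Chapter 1]{HL}. In particular, the semistable sheaves with a given reduced Hilbert polynomial form an abelian category whose simple objects are the stable sheaves.

\begin{lemma}\label{lem:smooth}
Every flat family of semistable sheaves on $X$ with Hilbert polynomial $P$ or $P/2$ is a family of sheaves on the zero section $\P^2$. Any two such sheaves satisfy $\Ext^2_{\P^2}(\F,\G)=0$. The stack $\fM$ is smooth of dimension $-4b-4$, and its Behrend function is $\nu_\fM=1$.
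\end{lemma}

\begin{proof}
For two such sheaves we have
\begin{equation}\label{eq:van}
\Hom(\G,\F\otimes L^{-3})=0,
\end{equation}
since the target is semistable with smaller reduced Hilbert polynomial than the source. The zero section is cut out by the tautological section $y$ of $L^{-3}$. A flat family over an Artinian local base is an iterated extension of copies of its closed fiber, so $y$ annihilates it by \eqref{eq:van}. By Krull's intersection theorem the same holds over any base of finite type.

Serre duality on $\P^2$ turns \eqref{eq:van} into the vanishing of $\Ext^2_{\P^2}(\F,\G)$. Thus $\fM$ is smooth of dimension $-\chi_{\P^2}(\F,\F)=-4b-4$. The Behrend function of a smooth stack of dimension $d$ is $(-1)^d$.
\end{proof}

From now on all $\Ext$ groups are taken on $\P^2$. For a constructible set of isomorphism classes in $\fM(\CC)$, we write $\chi$ for the Euler characteristic that ignores automorphisms \cite[Section 4.3]{J06}. It is additive, and along any map with constructible graph it can be computed by integrating the Euler characteristics of the fibers. For a variety $Y$ we write $[Y]_q\in\Z[q^{1/2}]$ for the virtual Poincar\'e polynomial, normalized so that $[\mathbb{A}^1]_q=q$ and $[Y]_q=\chi(Y)$ at $q^{1/2}=1$.

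\begin{defn}[{\cite[Section 5.3]{JS}}]\label{def:DT}
Let $\fE$ be the stack of exact sequences $0\to\G\to\F\to\G'\to0$ in which $\G,\G'$ are semistable with Hilbert polynomial $P/2$. It maps to $\fM$ by taking the middle term. Since $P$ has rank 2, the Hall algebra logarithm in class $P$ has just two terms:
$$\epsilon=[\fM\to\fM]-\tfrac12[\fE\to\fM].$$
This is an element of the Grothendieck group of stacks over $\fM$, with rational coefficients. Put $\LL=[\mathbb A^1]$. The definition of the invariant rests on Joyce's no-poles theorem \cite[Theorem 8.7]{J07}, which we use in the form explained in \cite[Theorem 6.3 and its proof]{Bri11} and \cite{Bri18}: there is a finite expression
\begin{equation}\label{eq:reg}
(\LL-1)\,\epsilon=\sum_i a_i(\LL)\,[Y_i\xrightarrow{f_i}\fM],
\end{equation}
where the $Y_i$ are varieties and the $a_i\in\Q(q)$ have no pole at $q=1$. One sets
$$\DT(X;P)=-\sum_i a_i(1)\,\chi(Y_i,f_i^*\nu_\fM).$$
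\hfill$\oslash$
\end{defn}

There is no need to find an expression \eqref{eq:reg}. For $\F\in\fM(\CC)$, let $Q_\F$ be the fiber of $\fE\to\fM$ over $\F$. It is the Quot scheme of subsheaves of $\F$ with Hilbert polynomial $P/2$.

\begin{lemma}\label{lem:weight}
We have $\DT(X;P)=-\int_{\fM(\CC)}w\,d\chi$, where
$$w(\F)=\lim_{q\to1}\frac{(q-1)\big(1-\frac12[Q_\F]_q\big)}{[\Aut\F]_q}.$$
\end{lemma}

\begin{proof}
Let $Y_{i,\F}\subset Y_i$ be the preimage of the locally closed substack $B\Aut\F\subset\fM$. The pullback of $Y_i$ along $\F\colon\operatorname{Spec}\CC\to\fM$ is an $\Aut\F$-torsor over $Y_{i,\F}$. It is Zariski locally trivial, because $\Aut\F$ is the group of units of a finite dimensional algebra. Pulling back \eqref{eq:reg} therefore gives
$$(q-1)\big(1-\tfrac12[Q_\F]_q\big)=[\Aut\F]_q\sum_i a_i(q)[Y_{i,\F}]_q.$$
Hence $w(\F)=\sum_ia_i(1)\chi(Y_{i,\F})$. This function is constructible with integral $\sum_ia_i(1)\chi(Y_i)$, which is $-\DT(X;P)$ since $\nu_\fM=1$.
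\end{proof}

If $b$ is odd, then $P/2$ is not integer valued and every semistable sheaf with polynomial $P$ is stable. If $b=-2n$, the semistable sheaves with polynomial $P/2$ are the ideal sheaves $\I_Z$ with $Z\in H:=\hilb^n(\P^2)$. They are stable, so $\dim\Hom(\I_W,\I_Z)=\delta_{ZW}$, which is $1$ if $Z=W$ and $0$ otherwise. A strictly semistable $\F$ is then an extension
\begin{equation}\label{eq:ext}
0\to\I_Z\to\F\to\I_W\to0,\qquad Z,W\in H,
\end{equation}
and every such extension is strictly semistable.

\begin{prop}\label{prop:table}
Each $\F\in\fM(\CC)$ belongs to exactly one row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c||c|}
\hline
$\F$ & $[Q_\F]_q$ & $[\Aut\F]_q$ & $w(\F)$\\
\hline
stable & $0$ & $q-1$ & $1$\\
\hline
a nonsplit extension \eqref{eq:ext} & $1$ & $(q-1)q^{\delta_{ZW}}$ & $1/2$\\
\hline
$\I_Z\oplus\I_W$ with $Z\ne W$ & $2$ & $(q-1)^2$ & $0$\\
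\hline
$\I_Z\oplus\I_Z$ & $q+1$ & $(q^2-1)(q^2-q)$ & $-1/4$\\
\hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
A stable sheaf has $Q_\F=\emptyset$ and $\Aut\F=\CC^*$. Suppose that $\F$ is as in \eqref{eq:ext}. A subsheaf $\G\in Q_\F$ other than the given $\I_Z$ maps nontrivially, hence isomorphically, to $\I_W$. So the points of $Q_\F$ are $\I_Z$ and the splittings of \eqref{eq:ext}. The splittings, if there are any, form an affine space of dimension $\delta_{ZW}$. This gives the column $[Q_\F]_q$ and shows that the rows are disjoint.

In the last two rows $\Aut\F$ is $(\CC^*)^2$ and $\mathrm{GL}(2,\CC)$. In the second row $\I_Z$ is the only point of $Q_\F$, so every map from $\I_Z$ or $\I_W$ to $\F$ lands in $\I_Z$. An endomorphism $\phi$ of $\F$ therefore acts on $\I_Z$ by a scalar $\lambda$, and $\phi-\lambda$ factors through a map $\I_W\to\I_Z$. Thus $\End\F=\CC\oplus\Hom(\I_W,\I_Z)$, where the second summand has square zero, and
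\begin{equation}\label{eq:aut}
\Aut\F\cong\CC^*\times\mathbb{G}_a^{\delta_{ZW}}.
\end{equation}
The four fractions in Lemma \ref{lem:weight} are now $1$, $\frac12q^{-\delta_{ZW}}$, $0$ and $-\frac1{2q(q+1)}$.
\end{proof}

Each row is a constructible subset of $\fM(\CC)$, as one sees from the images of $\fE$ and of the direct sum maps from $H\times H$ and $H$. Let $\N$ be the second row. A decomposable sheaf has at least two points in $Q_\F$, so $\N$ is exactly the set of indecomposable strictly semistable sheaves.

\begin{lemma}\label{lem:count}
For $b=-2n$ we have $\chi(\N)=(2n-1)e_n^2+e_n$.
\end{lemma}

\begin{proof}
A sheaf $\F\in\N$ determines the subsheaf and the quotient in \eqref{eq:ext}, and their automorphisms are scalars. So $\F\mapsto(Z,W)$ is a well defined map $\N\to H\times H$ with fibers $\P(\Ext^1(\I_W,\I_Z))$. Its graph is constructible, being the part over $\N$ of the image of $\fE$ in $\fM\times H\times H$. Riemann-Roch gives $\chi_{\P^2}(\I_W,\I_Z)=1-2n$, so by Lemma \ref{lem:smooth} the fiber has Euler characteristic
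$$\dim\Ext^1(\I_W,\I_Z)=2n-1+\delta_{ZW}.$$
Now integrate over $H\times H$.
\end{proof}

The first row of the table is in bijection with $\M^s(\P^2;P)$ and the last with $H$. For $b=-2n$, Lemma \ref{lem:weight} thus gives
\begin{equation}\label{eq:formula}
\DT(X;P)=\tfrac14e_n-\chi(\M^s(\P^2;P))-\tfrac12\chi(\N).
\end{equation}
This completes the computation of the invariant. It remains to check that $\chi(\N)$ is the number called $\cc^{ss}(b)$ in \cite{GS}. Let $\T=(\CC^*)^2$ act on $\P^2$ in the usual way.

\begin{defn}[{\cite[Section 2]{GS}}]\label{def:toric}
Consider the $\T$-equivariant semistable sheaves with polynomial $P$, normalized so as to remove the freedom of twisting by a character. In \cite{GS} they are divided into finitely many constructible families, labeled by \emph{$\Delta$-family data} $\Xi\in\sD(P)$. Each family is counted once. The form of the labels will play no role.

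Fix $\Xi$ and $m\gg0$, and take a character $\ell$ for which the weight space $H^0(\F(m))_\ell$ is 2-dimensional on this family.\footnote{This is the case $l(\Xi,\ell)=1$ of \cite{GS}, which is the one used there to evaluate $\cc(\Xi)^{ss}$ and $\cc(\Xi)^{st}$.} Call a line $t\subset H^0(\F(m))_\ell$ \emph{admissible} if it lies in $H^0(\G(m))$ for no $\G\in Q_\F$. Let $\fC(\Xi,\ell)$ be the space of isomorphism classes of pairs $(\F,t)$ with $\F$ in the family $\Xi$ and $t$ admissible. Let $\fC(\Xi,\ell)^{ss}$ be the locus where $\F\in\N$, and $\fC(\Xi,\ell)^{st}$ the locus where $\F$ is stable. Then
\begin{gather*}
\cc(\Xi)^{ss}=\chi(\fC(\Xi,\ell)^{ss}),\qquad \cc(\Xi)^{st}=\tfrac12\chi(\fC(\Xi,\ell)^{st}),\\
\cc^{ss}(b)=\sum_{\Xi\in\sD(P)}\cc(\Xi)^{ss}.
\end{gather*}
\hfill$\oslash$
\end{defn}

\begin{prop}\label{prop:compare}
For even $b$ we have
$$\cc^{ss}(b)=\chi(\N)\qquad\text{and}\qquad\sum_{\Xi\in\sD(P)}\cc(\Xi)^{st}=\chi(\M^s(\P^2;P)).$$
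\end{prop}

\begin{proof}
Let $\F$ be stable or in $\N$, with $\T$-fixed isomorphism class. By \eqref{eq:aut} we have $\Aut\F=\CC^*\times U$, where $U$ is trivial or $\mathbb G_a$. The pairs $(g,\;g^*\F\cong\F)$ with $g\in\T$ form a connected solvable linear algebraic group, an extension of $\T$ by $\Aut\F$, whose splittings are the equivariant structures on $\F$. Its maximal tori are conjugate under $U$, and each is a split extension of $\T$ by $\CC^*$. So $\F$ has an equivariant structure, unique up to isomorphism and twist by a character. The families $\Xi$ therefore partition the fixed loci $\N^\T$ and $\M^s(\P^2;P)^\T$.

Consider the fibers of $(\F,t)\mapsto\F$. Over a stable sheaf the fiber is $\P^1$. If $\F\in\N^\T$, the unique sequence \eqref{eq:ext} is equivariant and gives an exact sequence
$$0\to H^0(\I_Z(m))_\ell\to H^0(\F(m))_\ell\to H^0(\I_W(m))_\ell.$$
The outer terms have dimension at most 1, since a section of weight $\ell$ of a torsion-free sheaf is determined by its value at one point of the open orbit. Hence exactly one line is not admissible, and the admissible lines form an $\mathbb A^1$. The equivariant automorphisms act on it through the trivial group or $\mathbb G_a$. The fiber is thus $\mathbb A^1$ or a point, and has Euler characteristic 1. Summing over $\Xi$ we obtain
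$$\cc^{ss}(b)=\chi(\N^\T),\qquad \sum_\Xi\cc(\Xi)^{st}=\chi(\M^s(\P^2;P)^\T).$$
Finally, $\chi(Y^\T)=\chi(Y)$ for every $\T$-variety $Y$. Apply this to $\M^s(\P^2;P)$, and to $H$ and the projective spaces in the proof of Lemma \ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:BPS}]
If $b$ is odd, only the first row of the table occurs, so $\DT(X;P)=-\chi(\M(\P^2;P))$ by Lemma \ref{lem:weight}. By Lemma \ref{lem:smooth} the moduli space of stable sheaves on $X$ is $\M(\P^2;P)$, which is smooth of odd dimension $-4b-3$. Its Behrend function is $-1$, so $DT(X;P)$ has the same value. This proves (1).

Part (2) follows from \eqref{eq:formula}, Proposition \ref{prop:compare} and Lemma \ref{lem:count}. For the corollary, $H$ is smooth of dimension $2n$, so $DT(X;P/2)=e_n$, and $\frac12\cc^{ss}(b)=ne_n^2-\binom{e_n}2$.
\end{proof}

We end with the three cases worked out in \cite{GS}. The values of $\chi(\M^s(\P^2;P))$ below are quoted from there.

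\begin{example}
For $b=0$ and $b=-2$ we have $\chi(\M^s(\P^2;P))=0$. From $e_0=1$ and $e_1=3$ we get $\cc^{ss}(0)=0$ and $\cc^{ss}(-2)=12$. So $\DT(X;P)$ is $1/4$ and $-21/4$ respectively, as in \cite{GS}. \hfill$\oslash$
\end{example}

\begin{example}
For $b=-4$ we have $e_2=9$, so $\cc^{ss}(-4)=252$. With $\chi(\M^s(\P^2;P))=54$ this gives
$$\DT(X;P)=-711/4,\qquad\hat{DT}(X;P)=-180.$$
The table for $b=-4$ in the arXiv version of \cite{GS} gives $216$ in place of $252$, but that table is incomplete. For instance, take $\T$-invariant subschemes $Z_1,Z_2,Z_3$ of lengths $2,1,1$ at the three fixed points, and pairwise independent linear forms $\lambda_1,\lambda_2,\lambda_3$ on $\CC^2$. Put
$$\F=\ker\Big((\lambda_1,\lambda_2,\lambda_3)\colon\O\otimes\CC^2\to\O_{Z_1}\oplus\O_{Z_2}\oplus\O_{Z_3}\Big).$$
For $0\ne v\in\CC^2$, the colength of $\F\cap\O v$ in $\O v$ is 2 if $\lambda_1(v)=0$, and is at least 3 otherwise. So $\F\in\N^\T$. Its double dual is equivariantly trivial, which in the notation of \cite{GS} means $\Delta_1=\Delta_2=\Delta_3=0$, and the table has no such row.

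As an independent check, $1/4$, $-21/4$ and $-711/4$ are the coefficients of $z^0$, $z^2$ and $z^4$ in
$$-\frac{3\sum_{k\ge0}\mathsf H(4k)z^k}{\prod_{j>0}(1-z^j)^6}=\frac14-\frac{21}4z^2-38z^3-\frac{711}4z^4-\cdots,$$
where $\mathsf H$ is the Hurwitz class number and $\mathsf H(0)=-1/12$. Up to sign and a power of $z$, this is the series of Vafa and Witten \cite{VW} for $\P^2$. \hfill$\oslash$
\end{example}

\end{document}
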